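\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Spin symmetry constraints at all recoils on exclusive $c\to s,d$ semileptonic decays of $cb$ baryons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the heavy quark spin symmetry constraints on the $c\to s,d$ semileptonic decays of ground state $cb$ baryons to the whole kinematic range. At finite charm mass and for any hyperfine mixing angle, we find all the constraints that the $b$ quark spin symmetry puts on the nine widths. Apart from positivity, they are three linear sum rules and one quadratic inequality. For the lowest $cb$ baryon we express the twenty form factors through six functions and the mixing angle, with an error that vanishes as $1/m_b$ at fixed $m_c$. This gives form factor independent expressions for the mixing angle that involve only the weakly decaying state. With charm spin symmetry added, we obtain optimal bounds on width ratios.
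\end{abstract}

\section{Introduction}
\label{sec:intro}

Albertus, Hern\'andez and Nieves~\cite{AHN13,AHN12} computed the exclusive $c\to s,d$ semileptonic widths of the ground state $cb$ baryons in a quark model, and compared their form factors with constraints from heavy quark spin symmetry (HQSS). Those constraints require both $m_b$ and $m_c$ to be very large, refer to unmixed states, and hold near zero recoil. In the actual decays the final baryon momentum reaches about 1 GeV, the charm quark is only moderately heavy, and hyperfine mixing is important~\cite{RP,AHN09}. Later studies have used light-front models~\cite{LF}, a diquark effective theory~\cite{Shi} and QCD sum rules~\cite{Yu}, but to our knowledge the symmetry constraints have not been extended. We extend them here to all recoils, to finite charm mass and to mixed states.

Our tools are known. The spin counting is of the kind introduced by Isgur and Wise~\cite{IW}, and weak decays with a static spectator were studied by Faller and Mannel~\cite{FM}. Spin symmetry for two heavy quarks was developed in Refs.~\cite{JLMS,FN}. That six functions suffice when both masses are infinite is already seen in Eq.~(21) of Ref.~\cite{AHN12}, although only the zero recoil region is used there. We constrain ratios and form factors, and do not calculate new absolute widths.

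We take $m_b\to\infty$ at fixed $m_c$. The $b$ spin then decouples, and the rest of the baryon, including the charm quark, has a definite angular momentum $j$. The states are listed in Table~\ref{tab:states}.

\begin{table}[h]
\centering
\caption{Multiplets of the $b$ spin symmetry. $B$ stands for $\Xi_{cb}$ or $\Omega_{cb}$. Masses, in MeV, are those used in Refs.~\cite{AHN13,AHN12} and enter only Table~\ref{tab:check}. The physical states $B^{(1)},B^{(2)},B^*$ have masses 6967, 6919, 6996 for $\Xi_{cb}$ and 7046, 7005, 7075 for $\Omega_{cb}$.}
\label{tab:states}
\begin{tabular}{cccl}\hline
Symbol & $j$ & $J$ & Baryons\\\hline
$\widehat B'$ & 0 & 1/2 & $cb$ baryon with $S_{cq}=0$\\
$\widehat B,\ B^*$ & 1 & 1/2, 3/2 & $cb$ baryons with $S_{cq}=1$\\
$\Lambda$ & 0 & 1/2 & $\Lambda_b$ (5620.2), $\Xi_b$ (5790.5)\\
$\Sigma$ & 1 & 1/2 & $\Sigma_b$ (5810.5), $\Xi_b'$ (5946), $\Omega_b$ (6071)\\
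$\Sigma^*$ & 1 & 3/2 & $\Sigma_b^*$ (5832.7), $\Xi_b^*$ (5975), $\Omega_b^*$ (6063)\\\hline
\end{tabular}
\end{table}

With $|\pm\rangle$ the $b$ spin and $|jm\rangle$ the rest, our phases for $j=1$ are
\begin{align}
|\tfrac12,\pm\tfrac12\rangle&=\pm\big(|\pm\rangle|10\rangle-\sqrt2\,|\mp\rangle|1,\pm1\rangle\big)/\sqrt3,\nonumber\\
|\tfrac32,\pm\tfrac12\rangle&=\big(\sqrt2\,|\pm\rangle|10\rangle+|\mp\rangle|1,\pm1\rangle\big)/\sqrt3,\qquad
|\tfrac32,\pm\tfrac32\rangle=|\pm\rangle|1,\pm1\rangle .
\label{eq:cg}
\end{align}
The physical spin-1/2 states are
\begin{equation}
B^{(2)}=\cos\phi\,\widehat B'+\sin\phi\,\widehat B,\qquad
B^{(1)}=\cos\phi\,\widehat B-\sin\phi\,\widehat B',
\label{eq:mix}
\end{equation}
and we abbreviate $C=\cos\phi$, $S=\sin\phi/\sqrt3$. The model of Ref.~\cite{AHN12} gives $\phi=4.46^\circ$ for $\Xi_{cb}$ and $4.07^\circ$ for $\Omega_{cb}$. States with $cb$ spin 1 and 0 correspond to $\phi=30^\circ$ and $-60^\circ$. The lightest state, $B^{(2)}$, is the one expected to decay weakly.

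At fixed $m_c$ the angle $\phi$ is of order $1/m_b$. We keep it to all orders because it is enhanced by a small energy denominator, the charm hyperfine splitting. All other $1/m_b$ corrections to matrix elements are denoted by $\epsilon_b$. The relative breaking of charm spin symmetry is denoted by $\epsilon_c$, and may be sizeable at large recoil. Section~\ref{sec:widths} does not use charm spin symmetry, so $\epsilon_c$ does not appear there.

\section{Semileptonic decay widths}
\label{sec:widths}

Let $J^\mu=\bar l\gamma^\mu(1-\gamma_5)c$ with $l=s,d$. In the initial rest frame the final baryon has momentum $k\hat z$, and the lepton pair has $q=(q^0,-k\hat z)$. For massless leptons the integrated lepton tensor is $(q^\mu q^\nu-q^2g^{\mu\nu})/3\pi$. With states normalized to $(2\pi)^3\delta^3$,
\begin{gather}
\Gamma(i\to f)=\frac1{2J+1}\int d\mu\sum_{\rm spins}\ \sum_{r=L,\pm}|\langle f|W_r|i\rangle|^2,\qquad
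d\mu=\frac{G_F^2|V_{cl}|^2}{12\pi^3}\,k^2dk,\nonumber\\
W_L=kJ^0+q^0J^z,\qquad W_\pm=\sqrt{q^2/2}\,(J^x\pm iJ^y).
\label{eq:rate}
\end{gather}
The symmetry relates matrix elements at equal $k$, while mass splittings change $q^0(k)$ in a known way. From now on, widths that are compared are therefore evaluated with a common $q^0(k)$. The integral may run over any range of $k$.

The current contains no $b$ field, so $W_r=1\otimes w_r$ up to $O(\epsilon_b)$. For $j=1$ we use the Cartesian basis $|10\rangle=e_z$, $|1,\pm1\rangle=\mp(e_x\pm ie_y)/\sqrt2$. The spin-1/2 state in Eq.~(\ref{eq:cg}) is then $\sigma_i\chi\otimes e_i/\sqrt3$, with $\chi$ a Pauli spinor. For a final state with $j=1$ the most general $w_r$ is
\begin{equation}
w_r|00\rangle=a_ie_i,\qquad w_re_j=w_{ij}e_i,\qquad
w_{ij}=\alpha\,\delta_{ij}-i\varepsilon_{ijn}d_n+Q_{ij},
\label{eq:w}
\end{equation}
where $Q$ is symmetric and traceless. We write $\|\cdot\|^2$ for a squared modulus summed over vector indices and $r$, and integrated with $d\mu$.

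As a matrix between Pauli spinors, the $B^{(2)}\to\Sigma$ amplitude is
\[
\frac{1}{\sqrt3}\,\sigma_i\,(Ca_i+Sw_{ij}\sigma_j)=\frac{3S\alpha+\boldsymbol\sigma\cdot(Ca+2Sd)}{\sqrt3}.
\]
In the sum over $\Sigma$ and $\Sigma^*$ no projection is needed, and the total width is $C^2\|a\|^2+S^2(3\|\alpha\|^2+2\|d\|^2+\|Q\|^2)$. Let $\Gamma_1$, $\Gamma_2$ and $\Gamma_*$ denote widths of $B^{(1)}$, $B^{(2)}$ and $B^*$. We obtain
\begin{align}
\Gamma_2(\Sigma)&=\tfrac13\|Ca+2Sd\|^2+3S^2\|\alpha\|^2,\nonumber\\
\Gamma_2(\Sigma^*)&=\tfrac23\|Ca-Sd\|^2+S^2\|Q\|^2.
\label{eq:G2}
\end{align}
The widths $\Gamma_1$ follow from $\phi\to\phi+90^\circ$. For the unmixed states we define
\begin{align}
g&=\Gamma(\widehat B'\to\Sigma)+\Gamma(\widehat B'\to\Sigma^*)=\|a\|^2,\nonumber\\
u&=\Gamma(\widehat B\to\Sigma)=\|\alpha\|^2+\tfrac49\|d\|^2,\nonumber\\
v&=\Gamma(\widehat B\to\Sigma^*)=\tfrac13\|Q\|^2+\tfrac29\|d\|^2 .
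\label{eq:guv}
\end{align}

To find $\Gamma_*$, sum over all six initial states with $j=1$. The $b$ spin traces of the projectors on $\Sigma$ and $\Sigma^*$ are $2/3$ and $4/3$ times the identity, and $\|w\|^2=3(u+v)$. Hence $2u+4\Gamma_*(\Sigma)=2(u+v)$ and $2v+4\Gamma_*(\Sigma^*)=4(u+v)$, that is,
\begin{equation}
\Gamma_*(\Sigma)=v/2,\qquad \Gamma_*(\Sigma^*)=u+v/2 .
\label{eq:Gs}
\end{equation}
For a final $\Lambda$, the $\widehat B'$ amplitude is a multiple of the unit matrix and the $\widehat B$ amplitude is traceless, so they do not interfere. Call their widths $g_0$ and $g_1$. The sum over the six $j=1$ states is $6g_1$, and so
\begin{equation}
\Gamma_2(\Lambda)=g_0\cos^2\phi+g_1\sin^2\phi,\quad
\Gamma_1(\Lambda)=g_0\sin^2\phi+g_1\cos^2\phi,\quad
\Gamma_*(\Lambda)=g_1 .
\label{eq:GL}
\end{equation}

We now eliminate the unknown amplitudes. Put $T_i=\Gamma_i(\Sigma)+\Gamma_i(\Sigma^*)$. Equations~(\ref{eq:G2})--(\ref{eq:GL}) give three sum rules,
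\begin{gather}
\Gamma_1(\Sigma^*)+\Gamma_2(\Sigma^*)+2\Gamma_*(\Sigma^*)=2\big[\Gamma_1(\Sigma)+\Gamma_2(\Sigma)+2\Gamma_*(\Sigma)\big],\label{eq:S1}\\
T_1\cos^2\phi-T_2\sin^2\phi=T_*\cos2\phi,\label{eq:S2}\\
\Gamma_1(\Lambda)\cos^2\phi-\Gamma_2(\Lambda)\sin^2\phi=\Gamma_*(\Lambda)\cos2\phi .\label{eq:S3}
\end{gather}
The first is independent of the mixing angle. The same equations show that
\begin{gather}
g=T_1+T_2-T_*,\qquad u=\Gamma_*(\Sigma^*)-\Gamma_*(\Sigma),\qquad v=2\Gamma_*(\Sigma),\nonumber\\
g_0=\Gamma_1(\Lambda)+\Gamma_2(\Lambda)-\Gamma_*(\Lambda),\qquad g_1=\Gamma_*(\Lambda)
\label{eq:pos}
\end{gather}
are all nonnegative. Finally, the interference term in $\Gamma_2(\Sigma)$ is $(2/3\sqrt3)\sin2\phi\,{\rm Re}\langle a,d\rangle$, and Eq.~(\ref{eq:guv}) gives $\frac49\|d\|^2\le\min(u,2v)$. By the Schwarz inequality,
\begin{equation}
\Big[\Gamma_2(\Sigma)-\frac g3\cos^2\phi-u\sin^2\phi\Big]^2\le\frac g3\,\min(u,2v)\,\sin^22\phi .
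\label{eq:ineq}
\end{equation}

\emph{Equations (\ref{eq:S1})--(\ref{eq:S3}), the positivity of (\ref{eq:pos}) and the inequality (\ref{eq:ineq}) are all the constraints that the $b$ spin symmetry puts on the nine widths.} To see this, take nine numbers that satisfy them, and set the transverse amplitudes to zero. Rotations about $\hat z$ leave $a_z$, $d_z$, $\alpha$ and $Q_{zz}$ in $w_L$ as four free functions of $k$. Parity only separates their vector and axial parts, and time reversal makes them real. Choose
\[
\|a\|^2=g,\qquad \tfrac49\|d\|^2=\min(u,2v),
\]
and fix $\|\alpha\|$ and $\|Q\|$ from Eq.~(\ref{eq:guv}). By Eq.~(\ref{eq:ineq}), the angle between the functions $a_z$ and $d_z$ can be chosen to reproduce $\Gamma_2(\Sigma)$. The two $\Gamma_*$ are reproduced by Eq.~(\ref{eq:Gs}), the totals $T_1$ and $T_2$ by Eqs.~(\ref{eq:S2}) and (\ref{eq:pos}), and $\Gamma_1(\Sigma)$ by Eq.~(\ref{eq:S1}). For the $\Lambda$, $g_0$ and $g_1$ are norms of two independent functions, and Eq.~(\ref{eq:S3}) fixes the third width.

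At $\phi=0$ the constraints reduce to positivity and four equalities,
\begin{align}
\Gamma(B^*\to\Lambda)&=\Gamma(\widehat B\to\Lambda),&
\Gamma(\widehat B'\to\Sigma^*)&=2\Gamma(\widehat B'\to\Sigma),\nonumber\\
\Gamma(\widehat B\to\Sigma^*)&=2\Gamma(B^*\to\Sigma),&
\Gamma(B^*\to\Sigma^*)&=\Gamma(\widehat B\to\Sigma)+\Gamma(B^*\to\Sigma).
\label{eq:four}
\end{align}
These also follow, as approximations, from the near zero recoil amplitudes of Ref.~\cite{AHN12}. We now see that they need neither small recoil nor a heavy charm quark. Each involves only states that become degenerate, so for $m_b\to\infty$ they hold for the physical widths, to all orders in $1/m_c$ and $\alpha_s$. The zero recoil amplitudes also give
\begin{equation}
\Gamma(\widehat B'\to\Sigma^*)\approx3\,\Gamma(\widehat B\to\Sigma^*),
\label{eq:three}
\end{equation}
which is not protected in this way. We return to it in Section~\ref{sec:ff}.

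Table~\ref{tab:check} compares the constraints with the widths of Ref.~\cite{AHN13}. To approximate a common $q^0$ we divide each width by the fifth power of the mass difference. This rescaling is rough and serves only as an illustration. The sum rules hold to about 5\%, and the inequality is within 10\% of saturation.

\begin{table}[h]
\centering
\caption{Left side over right side of each constraint, for the rescaled widths of Ref.~\cite{AHN13}. For Eq.~(\ref{eq:ineq}) the square root of this ratio is shown. The last column is $R=\Gamma_2(\Sigma^*)/\Gamma_2(\Sigma)$.}
\label{tab:check}
\begin{tabular}{lccccc}\hline
 & (\ref{eq:S1}) & (\ref{eq:S2}) & (\ref{eq:S3}) & (\ref{eq:ineq}) & $R$\\\hline
$\Xi_{cb}$, $c\to s$ & 1.03 & 0.99 & 1.04 & 0.93 & 1.59\\
$\Omega_{cb}$, $c\to s$ & 0.95 & 1.05 & -- & 0.91 & 1.51\\
$\Xi_{cb}$, $c\to d$ & 0.95 & 1.05 & 1.04 & 0.95 & 1.48\\
$\Omega_{cb}$, $c\to d$ & 1.04 & 0.98 & 1.02 & 0.94 & 1.64\\\hline
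\end{tabular}
\end{table}

\section{Heavy Quark Spin Symmetry constraints on the form factors}
\label{sec:ff}

\subsection{The lowest state at arbitrary recoil}

The decays $B^{(2)}\to\Lambda,\Sigma,\Sigma^*$ involve $6+6+8$ form factors, or equivalently twenty helicity amplitudes of the operators
\begin{equation}
O_{\pm\pm}=\tfrac12(J^0\mp J^z),\qquad O_{\pm\mp}=-\tfrac12(J^x\pm iJ^y).
\end{equation}
We define six real functions of $k$ by the action of these operators on the $j=0$ state, for a static $b$ quark and the \emph{physical} charm mass:
\begin{equation}
O_{\pm\pm}|00\rangle=\tfrac12\big(\eta_\pm|00\rangle\pm y_\pm|10\rangle\big),\qquad
O_{\pm\mp}|00\rangle=\mp\tfrac1{\sqrt2}\,x_\pm|1,\pm1\rangle .
\label{eq:singlet}
\end{equation}
The kets on the right belong to the final baryon, and other final states are omitted. Conservation of $J_z$ allows no further terms. Equation~(\ref{eq:singlet}) is thus a definition, and it absorbs every $1/m_c$ and $\alpha_s$ correction.

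Charm spin symmetry is needed only for the $j=1$ component. In its limit $J^0=\psi^\dagger h$ and $\mathbf J=-\psi^\dagger\boldsymbol\sigma h$. Here $h$ is the Pauli field of the charm quark and $\psi$ is proportional to the left-handed field of $l$. Thus $O_{\sigma\sigma'}=\psi^\dagger_\sigma h_{\sigma'}$.

The states $|00\rangle$ and $|1m\rangle$ are now the usual singlet and triplet of the charm spin and the light spin $\lambda$, in that order. The field $h_{\sigma'}$ removes a charm quark of spin $\sigma'$, and the remaining matrix element does not depend on that spin. Comparison with Eq.~(\ref{eq:singlet}) identifies it as
\[
\psi_\pm^\dagger|\lambda=\pm\rangle=x_\pm|1,\pm1\rangle,\qquad
\psi_\pm^\dagger|\lambda=\mp\rangle=\big(\pm\eta_\pm|00\rangle+y_\pm|10\rangle\big)/\sqrt2 .
\]
Therefore, up to $O(\epsilon_c)$, the only nonzero triplet elements are
\begin{align}
O_{\pm\pm}|10\rangle&=\tfrac12\big(\pm\eta_\pm|00\rangle+y_\pm|10\rangle\big),&
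O_{\pm\pm}|1,\pm1\rangle&=x_\pm|1,\pm1\rangle,\nonumber\\
O_{\pm\mp}|1,\mp1\rangle&=\tfrac1{\sqrt2}\big(\pm\eta_\pm|00\rangle+y_\pm|10\rangle\big),&
O_{\pm\mp}|10\rangle&=\tfrac1{\sqrt2}\,x_\pm|1,\pm1\rangle .
\label{eq:triplet}
\end{align}
We apply Eqs.~(\ref{eq:singlet}) and (\ref{eq:triplet}) to
\[
|B^{(2)},\pm\tfrac12\rangle=|\pm\rangle\big(C|00\rangle\pm S|10\rangle\big)\mp\sqrt2\,S\,|\mp\rangle|1,\pm1\rangle
\]
and project on the states (\ref{eq:cg}). The result is Table~\ref{tab:amp}.

\begin{table}[h]
\centering
\caption{Helicity amplitudes of $B^{(2)}$ at any recoil. The other ten follow by reversing all $\pm$ labels and spin projections, with an extra overall minus sign in the $\Sigma^*$ column.}
\label{tab:amp}
\renewcommand{\arraystretch}{2.1}
\small
\begin{tabular}{llccc}\hline
 & $J_z\to J_z'$ & $\Lambda$ & $\Sigma$ & $\Sigma^*$\\\hline
$O_{++}$ & $+\frac12\to+\frac12$ & $\dfrac{(C+S)\eta_+}{2}$ & $\dfrac{(C+S)y_++4Sx_+}{2\sqrt3}$ & $\dfrac{(C+S)y_+-2Sx_+}{\sqrt6}$\\
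$O_{++}$ & $-\frac12\to-\frac12$ & $\dfrac{(C-S)\eta_+}{2}$ & $-\dfrac{(C-S)y_+}{2\sqrt3}$ & $\dfrac{(C-S)y_+}{\sqrt6}$\\
$O_{+-}$ & $-\frac12\to+\frac12$ & $S\eta_+$ & $\dfrac{(C+S)x_++Sy_+}{\sqrt3}$ & $-\dfrac{(C+S)x_+-2Sy_+}{\sqrt6}$\\
$O_{+-}$ & $+\frac12\to+\frac32$ & -- & -- & $-\dfrac{(C-S)x_+}{\sqrt2}$\\\hline
\end{tabular}
\end{table}

Twenty amplitudes are given by six functions, so there are fourteen linear relations at each $k$. The terms with $C$ come from the definition (\ref{eq:singlet}), and only the terms with $S$ use Eq.~(\ref{eq:triplet}). The error of every entry is consequently
\begin{equation}
O(\epsilon_b)+O(\epsilon_c\sin\phi).
\label{eq:err}
\end{equation}
\emph{Both terms are of order $1/m_b$ at fixed $m_c$, so the fourteen relations receive no pure $1/m_c$ correction at any recoil.} The price is that $\eta_\pm$, $x_\pm$ and $y_\pm$ depend on $m_c$.

The table is easily translated into the form factors of Ref.~\cite{AHN12}, defined for spin 1/2 by
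\[
\bar u'\big[\gamma^\mu(F_1-\gamma_5G_1)+v^\mu(F_2-\gamma_5G_2)+v'^\mu(F_3-\gamma_5G_3)\big]u ,
\]
where $v^\mu$ and $v'^\mu$ are the baryon velocities. Let $\omega=v\cdot v'$, $\tau=\sqrt{(\omega-1)/(\omega+1)}$ and $N=\sqrt{(\omega+1)/2\omega}$. Reduction to Pauli spinors gives
\begin{align}
J^0/N&=F_1+F_2+\omega F_3-\tau\,(G_1-G_2-\omega G_3)\,\sigma_z,\nonumber\\
J^z/N&=\tau\,[F_1+(\omega+1)F_3]-[G_1-(\omega-1)G_3]\,\sigma_z,\nonumber\\
\mathbf J_\perp/N&=i\tau F_1\,\boldsymbol\sigma\times\hat z-G_1\boldsymbol\sigma_\perp .
\end{align}
For example, with $\eta_{e,o}=(\eta_+\pm\eta_-)/2N$, the $\Lambda$ column reads
\begin{align}
F_1+F_2+\omega F_3&=C\eta_e,& G_1=G_1-(\omega-1)G_3&=S\eta_e,\nonumber\\
\tau[F_1+(\omega+1)F_3]&=-C\eta_o,& \tau F_1=\tau(G_1-G_2-\omega G_3)&=-S\eta_o .
\label{eq:FG}
\end{align}
The error (\ref{eq:err}) applies to these combinations, including their kinematic factors.

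At $k=0$ rotational invariance forces $\eta_\pm=\eta$ and $x_\pm=y_\pm=\beta$. Then
\begin{align*}
\Lambda:&\quad F_1+F_2+F_3=\eta\cos\phi,& G_1&=\eta\sin\phi/\sqrt3,\\
\Sigma:&\quad F_1+F_2+F_3=\beta\sin\phi,& G_1&=\beta\big(\cos\phi/\sqrt3+\tfrac23\sin\phi\big),
\end{align*}
and the $\Sigma^*$ amplitude is proportional to $\beta(\cos\phi-\sin\phi/\sqrt3)$. Setting $\phi=0$ and $90^\circ$ recovers the constraints of Ref.~\cite{AHN13} for $\widehat B'$ and $\widehat B$.

\subsection{The mixing angle}

Ref.~\cite{AHN09} proposed to extract the angle from ratios of $b\to c$ rates. Table~\ref{tab:amp} determines it from the charm decays of $B^{(2)}$ alone. First, Eq.~(\ref{eq:FG}) gives, at every $\omega$,
\begin{equation}
\tan\phi=\frac{\sqrt3\,G_1}{F_1+F_2+\omega F_3}\qquad(B^{(2)}\to\Lambda).
\end{equation}

Second, at $q^2=0$ only $W_L=2kO_{--}$ contributes. For an unpolarized parent, the polarization of the $\Lambda$ along its momentum is therefore
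\begin{equation}
P(q^2=0)=\frac{(C-S)^2-(C+S)^2}{(C-S)^2+(C+S)^2}=-\frac{\sqrt3\,\sin2\phi}{2+\cos2\phi}.
\end{equation}
This equals $-0.09$, $-3/5$ and $+1$ for $\phi=4.46^\circ$, $30^\circ$ and $-60^\circ$.

Third, let $h$, $h^*_{1/2}$ and $h^*_{3/2}$ be the $O_{+-}$ amplitudes for $\Sigma$ and for the two helicities of $\Sigma^*$. Both $x_+$ and $y_+$ cancel in
\begin{equation}
\frac{h^*_{1/2}-\sqrt2\,h}{\sqrt3\,h^*_{3/2}}=\frac{C+S}{C-S}=\frac{\sqrt3+\tan\phi}{\sqrt3-\tan\phi}\equiv\rho .
\label{eq:rho}
\end{equation}
Hard gluon corrections to the static current give a common factor and a term proportional to $v^\mu$~\cite{EH}. Neither affects Eq.~(\ref{eq:rho}), which involves only transverse components. The triangle inequality, applied to this relation and its mirror image, gives a statement about integrated transverse widths:
\begin{equation}
|\rho|\le\frac{\sqrt{2\,\Gamma_T(\Sigma)}+\sqrt{\Gamma_T(\Sigma^*_{\pm1/2})}}{\sqrt{3\,\Gamma_T(\Sigma^*_{\pm3/2})}} .
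\label{eq:tri}
\end{equation}
At $\phi=0$ the functions $h$ and $-h^*_{1/2}$ are parallel. For $x_\pm$ not both zero the angle between them is $O(\phi)$, so Eq.~(\ref{eq:tri}) is an equality up to $O(\phi^2)$. Each transverse spectrum is $k^2q^2$ times a squared amplitude, so mass splittings are removed exactly by reweighting events in a common range of $k$.

All three determinations carry the error (\ref{eq:err}). We have not computed $\epsilon_b$. They can separate a small angle from $30^\circ$ or $-60^\circ$, but measuring an angle of a few degrees would require an estimate of it.

\subsection{Optimal bounds on width ratios}

We now take both spin symmetries as exact and leave the six functions arbitrary. Put $\ell_\pm=q^0\mp k$, so that
\[
W_L=\ell_-O_{--}-\ell_+O_{++},\qquad W_\pm=-\sqrt{2q^2}\,O_{\pm\mp},\qquad \ell_+\ell_-=q^2 .
\]
For any pair $f_\pm$ define $\bar f=\ell_+f_++\ell_-f_-$ and $\tilde f=\ell_+f_+-\ell_-f_-$. Then $\bar f^2-\tilde f^2=4q^2f_+f_-$.

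For the $\Lambda$, Eqs.~(\ref{eq:singlet}) and (\ref{eq:triplet}) give $g_0=\int d\mu\,\tilde\eta^2/4$ and $3g_1=\int d\mu\,[\bar\eta^2/4+q^2(\eta_+^2+\eta_-^2)]$. Hence
\begin{equation}
3g_1-g_0=\int d\mu\,q^2(\eta_+^2+\eta_-^2+\eta_+\eta_-)\ge0 .
\label{eq:pos0}
\end{equation}

For $\Sigma$ and $\Sigma^*$, put $p=2x+y$ and $z=x-y$. On $m=1,0,-1$ the operator $w_L$ is diagonal, with entries $(-\ell_+x_+,-\tilde y/2,\ell_-x_-)$. Each $w_\pm$ has two entries, $-\sqrt{q^2}\,x_\pm$ and $-\sqrt{q^2}\,y_\pm$. In the decomposition (\ref{eq:w}), the spherical components for $r=(L,+,-)$ are
\begin{align*}
a&=\big(-\bar y/2,\ \sqrt{q^2}\,x_+,\ -\sqrt{q^2}\,x_-\big),\\
d&=\big(-\bar x/2,\ \sqrt{q^2}\,(x_++y_+)/2,\ -\sqrt{q^2}\,(x_-+y_-)/2\big),
\end{align*}
while $\|\alpha\|^2=\int d\mu\,\tilde p^2/36$ and $\|Q\|^2=\int d\mu\,[\tilde z^2/6+q^2(z_+^2+z_-^2)/2]$. It follows that
\begin{align}
\|a+2d\|^2-9\|\alpha\|^2&=\int d\mu\,q^2(p_+^2+p_-^2+p_+p_-)\ge0,\nonumber\\
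\tfrac32\|Q\|^2-\|a-d\|^2&=\tfrac12\int d\mu\,q^2(z_+-z_-)^2\ge0 .
\label{eq:pos1}
\end{align}
The second line gives $g\le2\|d\|^2+2\|a-d\|^2\le2\|d\|^2+3\|Q\|^2=9v$. With Eq.~(\ref{eq:pos0}) we obtain
\begin{equation}
0\le\frac{\Gamma(\widehat B'\to\Lambda)}{\Gamma(\widehat B\to\Lambda)}\le3,\qquad
0\le\frac{\Gamma(\widehat B'\to\Sigma^*)}{\Gamma(\widehat B\to\Sigma^*)}\le6 .
\label{eq:bounds}
\end{equation}
The second bound is what survives of Eq.~(\ref{eq:three}) when the whole recoil range is included.

All four limits are optimal. The lower ones are reached for $\tilde\eta=0$, and for $x_\pm=0$, $\bar y=0$. For the upper ones, set the $+$ functions to zero and concentrate the $-$ functions near $q^2=0$. This saturates Eqs.~(\ref{eq:pos0}) and (\ref{eq:pos1}) in the limit, and the choice $y_-=2x_-$ gives $a=2d$, hence $g=9v$.

The same inequalities bound the observable ratio $R=\Gamma_2(\Sigma^*)/\Gamma_2(\Sigma)$. Inserting Eq.~(\ref{eq:pos1}) in Eq.~(\ref{eq:G2}),
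\[
R\ge2\,\frac{\|Ca-Sd\|^2+S^2\|a-d\|^2}{\|Ca+2Sd\|^2+S^2\|a+2d\|^2}.
\]
The minimum of this ratio of quadratic forms is their smaller generalized eigenvalue $R_-$. For $S\ne0$ and $S\neq C$ the eigenvalue equation is $(2-R_-)(1-2R_-)(C^2+S^2)=(C+S)^2(1+R_-)^2$, so that
\begin{equation}
R\ge R_-,\qquad R_-+\frac1{R_-}=\frac{5+9\rho^2}{2},\qquad R_-<1 .
\end{equation}
The configuration just described, with a suitable constant $y_-/x_-$, approaches this bound. It is weak, $R_-=0.13$ at $\phi=4.46^\circ$, because the symmetries allow the singlet amplitude to be much smaller than the triplet one.

A narrow prediction follows from one dynamical assumption, namely that the transition leaves the spin of the light spectator unchanged. The matrix elements of $\psi^\dagger_\pm$ are then proportional to Clebsch--Gordan coefficients, so $x_\pm=y_\pm$. This gives $d=a$, $Q=0$ and, by Eq.~(\ref{eq:pos1}), $\|\alpha\|^2\le g$. Whatever the shape of the form factors,
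\begin{equation}
\frac{2(C-S)^2}{(C+2S)^2+9S^2}\le R\le\frac{2(C-S)^2}{(C+2S)^2}.
\end{equation}
The interval is $1.51$--$1.53$ for $\phi=4.46^\circ$, $1.55$--$1.57$ for $\phi=4.07^\circ$, and $0.24$--$0.32$ for a state with $cb$ spin 1, before corrections of the size (\ref{eq:err}). The values of $R$ in Table~\ref{tab:check} lie within 5\% of the first two intervals. A mixing angle of only $4^\circ$ thus accounts for their departure from the unmixed value 2.

\begin{thebibliography}{99}
\bibitem{AHN13} C. Albertus, E. Hern\'andez and J. Nieves, arXiv:1310.7389.
\bibitem{AHN12} C. Albertus, E. Hern\'andez and J. Nieves, Phys. Rev. D 85, 094035 (2012), arXiv:1202.4861.
\bibitem{RP} W. Roberts and M. Pervin, arXiv:0803.3350.
\bibitem{AHN09} C. Albertus, E. Hern\'andez and J. Nieves, Phys. Lett. B 683, 21 (2010), arXiv:0911.0889.
\bibitem{LF} W. Wang, F.-S. Yu and Z.-X. Zhao, arXiv:1707.02834; Z.-X. Zhao, arXiv:1805.10878; X.-H. Hu, R.-H. Li and Z.-P. Xing, arXiv:2001.06375.
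\bibitem{Shi} Y.-J. Shi, W. Wang, Z.-X. Zhao and U.-G. Mei{\ss}ner, arXiv:2002.02785.
\bibitem{Yu} G.-L. Yu et al., arXiv:2607.16697.
\bibitem{IW} N. Isgur and M. B. Wise, Phys. Rev. Lett. 66, 1130 (1991).
\bibitem{FM} S. Faller and T. Mannel, arXiv:1503.06088.
\bibitem{JLMS} E. Jenkins, M. Luke, A. V. Manohar and M. J. Savage, Nucl. Phys. B 390, 463 (1993), arXiv:hep-ph/9204238.
\bibitem{FN} J. M. Flynn and J. Nieves, arXiv:0706.2805.
\bibitem{EH} E. Eichten and B. Hill, Phys. Lett. B 234, 511 (1990).
\end{thebibliography}

\end{document}
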